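\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Cooperation Bound in Favor Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\c{C}elebi (2023) shows that substitutable favors and bilateral enforcement give rise to a cooperation bound $B^*$: nobody has more than $B^*$ partners in a stable network, and any network in which everybody has $B^*$ partners is stable. I give a short, self-contained proof. One deviation in the first period yields the bound. Stability follows from one sum, which charges each refused favor to the link it destroys. The proof dispenses with the cutoff analysis in the original argument. It therefore also covers correlated abilities to help, where the sustainable degrees need not form an interval.
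\end{abstract}

\section{Introduction}

Neighbors who lend tools, colleagues who swap shifts and firms that fill each other's rush orders seldom sign contracts. They help because a refusal would end the relationship. That threat is weaker when a partner is easy to replace, and \citet{celebi} shows that this places an exact limit on the number of relationships a person can maintain. This paper gives a simpler proof of that result, his Theorem 1.

The logic can be seen with three people, $Dana$, $Eli$ and $Fay$, each able to help on a given day with probability $p$. If $Eli$ is $Dana$'s only partner, losing him lowers her chance of being helped by $p$. If she can also turn to $Fay$, it falls by only $p(1-p)$. What she saves by refusing him is the same in both cases, so with enough partners she will refuse. The comparison can also be read backward. If her partners ask equally often, the first one she loses is the cheapest to lose. So if one refusal does not pay, no sequence of refusals does.

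\paragraph{The Cooperation Bound.} I define $B^*$ as the \emph{largest} $k$ for which a link between two players of degree $k$ is worth a favor. The maximum degree of a nonempty stable network is such a $k$, so it is at most $B^*$. There is no need to know which smaller values of $k$ qualify, or what players believe off the equilibrium path.

\paragraph{Stable Networks.} When all degrees equal $B^*$, each refusal destroys a different link, and each destroyed link costs at least what the refusal saved. Adding up these losses rules out all deviations at once, however many partners and periods they involve. The only other ingredient is a belief system for one strategy profile, which I obtain by counting mistakes.

\paragraph{Related Literature.} The model and the theorem are due to \citet{celebi}, who builds on \citet{jrt}. His is the only earlier proof I know of.\footnote{Comparisons and numbered references are to the arXiv version. There is also a revision dated June 2024, whose proofs I have not examined.} From it I keep the trigger strategies, the choice of a player of maximum degree, the diminishing value of links, and the observation that cooperative bilateral histories lie on the equilibrium path. The beliefs that I construct are those described in his Lemma 2. Section \ref{sec:compare} explains what is different. In static network formation, it is known that curvature conditions on payoffs reduce the deletion of several links to the deletion of one \citep{gs,ci}. The sum used here is a dynamic version of that idea. Counting trembles is a standard way to compute beliefs that are consistent in the sense of \citet{kw}.

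\section{Model}

The players are $N=\{1,\dots,n\}$. A network $g$ is a set of undirected links. Player $i$ has neighbors $N_i(g)$ and degree $d_i(g)$, and $g-ij$ is $g$ without the link $ij$. The parameters satisfy $0<\alpha\le 1/n$, $p,\delta\in(0,1)$ and $v>c>\gamma\ge0$. I write $q=1-p$. Play starts from a commonly known network, and each period $t=0,1,\dots$ has three stages.\footnote{\citet{celebi} has several types of favors. In the substitutable case the type affects neither probabilities nor payoffs, so I omit it.}
\begin{enumerate}
\item Each player chooses to keep or remove each of her links. A link disappears for good if either endpoint removes it.
\item At most one player needs a favor, each with probability $\alpha$. Every other player is independently able to help with probability $p$.
\item If the player in need has able neighbors, she \emph{meets} one of them, drawn uniformly. That neighbor grants the favor or refuses it. The payoffs of the asker and the neighbor are $(v,-c)$ in the first case and $(0,-\gamma)$ in the second.
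\end{enumerate}
All other payoffs are zero, and the discount factor is $\delta$. A player observes her own decisions, her remaining links and her own meetings. Since $0<p<1$, meetings have \emph{full support}: whatever happened earlier, there is positive probability of no meeting, and of a meeting on any given remaining link with either endpoint asking.

The \emph{bilateral history} of a pair lists the dates, roles and outcomes of their past meetings. A strategy profile $\sigma$ is \emph{bilateral} if $i$'s decisions about $j$ in period $t$ depend only on $t$ and their bilateral history. Beliefs are \emph{consistent} with $\sigma$ if they are the limit of the Bayesian beliefs along some sequence of completely mixed profiles converging to $\sigma$. The profile is a \emph{sequential equilibrium} if, under some consistent beliefs, each player's continuation strategy is optimal at each of her information sets. Deviations need not be bilateral.

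\begin{defn}
A network $g$ is \textbf{stable} if the game starting from $g$ has a bilateral sequential equilibrium on whose path no link is removed and no favor is refused.
\end{defn}

\section{Bilateral Enforcement and the Cooperation Bound}

\subsection{The Value of a Relationship}

A player in need who has $k\ge1$ links meets a given neighbor with probability
\[
w(k)=\frac{1-q^k}{k}=\frac{p+pq+\dots+pq^{k-1}}{k}.
\]
This is the running average of a decreasing sequence, so it decreases in $k$. If all favors are granted, $i$'s expected payoff in a period with network $g$ is
\[
u_i(g)=\alpha v\bigl(1-q^{d_i(g)}\bigr)-\alpha c\sum_{j\in N_i(g)}w(d_j(g)).
\]
Deleting $ij$ leaves the degrees of her other neighbors unchanged, so
\begin{equation}\label{eq:value}
u_i(g)-u_i(g-ij)=\Delta(d_i(g),d_j(g)),\qquad\text{where }\ \Delta(a,b)=\alpha v\,pq^{a-1}-\alpha c\,w(b).
\end{equation}
As $\Delta$ decreases in its first argument and increases in its second,
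\begin{equation}\label{eq:order}
\Delta(k,m)\le\Delta(k,k)\le\Delta(m,k)\qquad\text{for }1\le m\le k.
\end{equation}

A refusal saves $c-\gamma$. Let $\theta=(1-\delta)(c-\gamma)/\delta>0$. Losing $\theta$ in every later period exactly offsets a refusal in period $s$:
\begin{equation}\label{eq:offset}
\delta^s(c-\gamma)=\theta\sum_{t>s}\delta^t.
\end{equation}

\subsection{Stable Networks}

Let $B^*$ be the largest integer $k\ge1$ with $\Delta(k,k)\ge\theta$, or $0$ if there is none. It is finite because $\Delta(k,k)\le\alpha vq^{k-1}\to0$, and it does not depend on $N$.

\begin{thm}[\citealp{celebi}]\label{T1}
The following hold for every network $g$.
\begin{enumerate}
\item[(i)] If some player has more than $B^*$ links, then $g$ is not stable.
\item[(ii)] If every player has exactly $B^*$ links, then $g$ is stable.
\end{enumerate}
\end{thm}

The two parts correspond to the two inequalities in \eqref{eq:order}. By the left one, a player of maximum degree $k$ values each of her links at no more than $\Delta(k,k)$. If $k>B^*$, this is too little to deter a refusal. By the right one, a player whose neighbors have degree $B^*$ values each link at $\theta$ or more, however many of her own $B^*$ links she has already lost. Appendices \ref{app:prelim} and \ref{app:proof} contain the complete proof.

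\subsection{Comparison with the Earlier Proof}\label{sec:compare}

The argument is simpler than that of \citet{celebi} in three ways.

First, the cutoff analysis is gone. The earlier proof solves for a critical cost at each degree and compares consecutive critical costs through a chain of estimates (his Appendix B.3). The aim is to show that the solutions of $\Delta(k,k)\ge\theta$ form an initial interval.\footnote{This step needs care. The function $\Delta(k,k)$ is not decreasing, since it is eventually negative and tends to zero. Also, the formula given there for the critical cost is exact only when $\gamma=0$. The interval property is nevertheless true; see Appendix \ref{app:same}.} Once $B^*$ is taken to be the last solution, that property is never used.

Second, part (i) involves no beliefs. The earlier proof first determines the beliefs at all histories in every stable equilibrium (his Lemma 2 and Corollary 5). Here the deviator cuts the link herself, and only Nash equilibrium is invoked. Beliefs are needed only in part (ii), for one profile and one family of trembles.

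Third, part (ii) bounds the gain from an arbitrary deviation by a single sum, which equals zero. The earlier proof replaces a deviation history by history and partner by partner (his Appendix B.2). I need neither these replacements nor the one-shot deviation principle.

Nothing is lost along the way. Appendix \ref{app:same} recovers his description of $B^*$, his link-by-link test for stability, and the efficiency of the networks in part (ii).

\subsection{Discussion: Correlated Abilities}

The theorem survives in models where the interval property is false. Suppose that the abilities of the $n-1$ potential helpers are drawn afresh each period from a fixed exchangeable distribution, and that the probability that nobody is able lies in $(0,1)$. Let $\pi(k)$ be the probability that a given one of $k$ potential helpers is the only able one among them.

\begin{prop}\label{prop:corr}
Theorem \ref{T1} holds in this model, with $w(k)=(\pi(1)+\dots+\pi(k))/k$, with $\Delta(a,b)=\alpha v\,\pi(a)-\alpha c\,w(b)$, and with $k\le n-1$ in the definition of $B^*$.
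\end{prop}

\begin{example}
Let $n=4$, $\alpha=1/4$, $v=9$, $c=6$, $\gamma=0$ and $\delta=150/151$, so that $\theta=1/25$. Let the set of able helpers take five values with equal probability: the empty set, each of the three singletons, and the full set. Then $\pi(1)=2/5$ and $\pi(2)=\pi(3)=1/5$, so
\[
\Delta(1,1)=\tfrac{3}{10},\qquad\Delta(2,2)=0,\qquad\Delta(3,3)=\tfrac1{20}.
\]
The inequality $\Delta(k,k)\ge\theta$ holds at $k=1$ and $k=3$ but fails at $k=2$. Here $B^*=3$, and the complete network is stable.
\end{example}

\section{Conclusion}

The cooperation bound rests on three facts. Full support and bilateral strategies confine a dispute to the link on which it arises. A link is worth less to a better connected player, and more when the partner is better connected. Under trigger strategies, a link can be cheated on only once. None of these requires independent abilities or a comparison between regular networks of different degrees.

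\appendix

\section{A Preliminary Result}\label{app:prelim}

Call a link \emph{spoiled} if a favor has been refused on it, and \emph{clean} otherwise. Call it \emph{foreign} to $i$ if she is not an endpoint. Let $\sigma^*$ be the bilateral profile in which players keep clean links and grant favors on them, and remove spoiled links and refuse favors on them.

\begin{lem}\label{lem:beliefs}
There are beliefs consistent with $\sigma^*$ under which every player is always certain that all initial links foreign to her are in place and clean.
\end{lem}

\begin{proof}
Reverse each binary decision of $\sigma^*$ independently with probability $\varepsilon$, and call a reversal a mistake. A history with $m$ mistakes has probability $a\varepsilon^m(1+o(1))$ for some $a>0$. Information sets are finite. So as $\varepsilon\to0$, the beliefs at each of them converge to a distribution on its histories with the fewest mistakes.

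Take any history in an information set of $i$. Leave unchanged her meetings and both endpoints' decisions on her links. Have all foreign links kept, and make nobody able in the periods in which she had no meeting. By full support this is again a possible history, and it looks the same to $i$. It has no mistakes on foreign links and, as $\sigma^*$ is bilateral, the same mistakes as before on her own. Hence a history with the fewest mistakes has none on foreign links. A link without mistakes stays in place and clean.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}\label{app:proof}

\textbf{Part (i).} Let $g$ be nonempty and stable, with equilibrium $\sigma$. By full support, every refusal-free bilateral history of a linked pair occurs on the equilibrium path. After such a history, therefore, the bilateral profile $\sigma$ tells both players to keep their link and grant favors, whatever has happened on other links.

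Let $i$ have the maximum degree $k$, and let $j$ be a neighbor. With positive probability $j$ asks $i$ for a favor in period $0$. Suppose that $i$ then refuses, removes $ij$ in period $1$, and follows $\sigma$ on her other links. By the previous paragraph and induction on time, cooperation continues forever on $g-ij$. So she gains $c-\gamma$ in period $0$ and, by \eqref{eq:value}, loses $\Delta(k,d_j(g))$ in each later period. This cannot be profitable, so \eqref{eq:offset} and \eqref{eq:order} give
\[
\theta\le\Delta(k,d_j(g))\le\Delta(k,k).
\]
Hence $k\le B^*$.

\medskip\noindent
\textbf{Part (ii).} Let all degrees in $g$ equal $B^*\ge1$; the empty network is trivially stable. Nothing is removed or refused on the path of $\sigma^*$, so it remains to check optimality under the beliefs of Lemma \ref{lem:beliefs}.

Fix an information set of $i$, relabel the current period as $0$, and let $g'$ consist of the links that are in place and clean. She is certain that $g'$ contains all foreign links of $g$, and these will be kept whatever she does. Her remaining neighbors thus always have degree $B^*$. By \eqref{eq:value} and \eqref{eq:order}, each successive link that she loses from $g'$ lowers $u_i$ by $\Delta(m,B^*)\ge\theta$, where $m\le B^*$ is her degree before the loss.

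Take any continuation strategy of $i$. Let $r_t=1$ if she refuses a favor on a clean link in period $t$, and $r_t=0$ otherwise. Let $\ell_t$ count the links of $g'$ that are gone after the removal stage of period $t$. Her partners remove spoiled links at the first opportunity. Hence $\ell_t\ge\sum_{s<t}r_s$, and all future meetings are on clean links, where her requests are granted.

In a period $t$ whose meeting is still to be drawn, $\sigma^*$ gives her $u_i(g')$. The alternative gives her $u_i$ of the network that remains, plus $c-\gamma$ if she refuses. Her expected gain in that period is therefore at most $\mathbb E[(c-\gamma)r_t-\theta\ell_t]$. The same bound holds for a meeting already under way in period $0$, since then $\ell_0=0$, and on a spoiled link $\sigma^*$ already takes the cheaper action. Her total gain is thus at most
\[
\mathbb E\sum_{t\ge0}\delta^t\Bigl[(c-\gamma)r_t-\theta\sum_{s<t}r_s\Bigr]
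=\mathbb E\sum_{s\ge0}r_s\Bigl[\delta^s(c-\gamma)-\theta\sum_{t>s}\delta^t\Bigr]=0,
\]
where the sums converge absolutely and the last equality is \eqref{eq:offset}. \qed

\subsection{Proof of Proposition \ref{prop:corr}}

The events that define $\pi(k)$ shrink as $k$ grows, so $\pi$ and its running average $w$ are nonincreasing. Splitting according to the first able helper shows that at least one of $k$ helpers is able with probability $\pi(1)+\dots+\pi(k)$. By exchangeability, each is then drawn with probability $w(k)$. So \eqref{eq:value} and \eqref{eq:order} hold, and meetings have full support. The proofs above use nothing else about abilities. \qed

\section{Additional Results}\label{app:same}

The following remarks concern independent abilities. They are not used in the proof of Theorem \ref{T1}.

\paragraph{The Value of the Bound.} The expression
\[
q^{1-k}\bigl(\Delta(k,k)-\theta\bigr)=\alpha vp-\alpha cp\,\frac{1+q^{-1}+\dots+q^{1-k}}{k}-\theta q^{1-k}
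\]
is strictly decreasing in $k$. So $\Delta(k,k)\ge\theta$, which is Equation 3 of \citet{celebi}, holds exactly for $1\le k\le B^*$. The two definitions of $B^*$ agree.

\paragraph{Arbitrary Networks.} A network $g$ is stable if and only if $\Delta(d_i(g),d_j(g))\ge\theta$ for all $i$ and all $j\in N_i(g)$. This is his Proposition 2. It is necessary because the deviation in part (i) is available to either endpoint of any link. It is sufficient because part (ii) uses equal degrees only to show that each lost link costs at least $\theta$. That now follows from $\Delta(m,d_j(g))\ge\Delta(d_i(g),d_j(g))$ for $m\le d_i(g)$.

\paragraph{Efficiency.} If $g$ is stable, all its degrees are at most $B^*$. Deleting the links of $i$ one at a time gives
\[
u_i(g)\le\sum_{m=1}^{d_i(g)}\Delta(m,B^*)\le\sum_{m=1}^{B^*}\Delta(m,B^*),
\]
since every term is at least $\theta>0$. The last sum is her payoff when all degrees equal $B^*$. Every player therefore weakly prefers such a network to any other stable network.

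\end{document}
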